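\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PN}{\mathbf P_N}
\newcommand{\e}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof for the weakly dispersive NLS]
{A short proof of probabilistic global well-posedness for the weakly dispersive NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing cubic fractional NLS on the circle, with dispersion $|D_x|^\alpha$ and Gibbs initial data. Sun and Tzvetkov proved that the smooth solutions issued from the truncated data converge almost surely when $\alpha>\frac{31-\sqrt{233}}{14}$, and Liang and Wang later constructed strong solutions for all $\alpha>1$. We give a short, self-contained proof of the convergence for all $\alpha>1$, together with the flow property and the invariance of the Gibbs measure. It uses no resolution ansatz, no $X^{s,b}$ space and no multilinear or counting estimate. The main observation is that any Lipschitz map of $L^2(\T)$ which commutes with translations sends the Gaussian data to a bounded function. This follows from a variant of the Maurey--Pisier proof of Gaussian concentration.
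\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
This article concerns the defocusing cubic fractional nonlinear Schr\"odinger equation
\begin{equation}\label{FNLS}
i\partial_tu+|D_x|^\alpha u+|u|^2u=0,\qquad (t,x)\in\R\times\T,
\end{equation}
where $\alpha>1$ and $|D_x|^\alpha$ is the Fourier multiplier with symbol $|k|^\alpha$. Smooth solutions conserve the mass $\int|u|^2$ and the energy $\int||D_x|^{\alpha/2}u|^2+\frac12\int|u|^4$. Typical functions for the associated Gibbs measure have just under $\frac{\alpha-1}2$ derivatives. For $1<\alpha<2$, the deterministic local theory of \cite{CHKL} requires $\frac12-\frac\alpha4$ derivatives, so it reaches these functions only if $\alpha>\frac43$. That case was treated by Demirbas \cite{Dem}.

Smaller values of $\alpha$ have been reached through increasingly precise descriptions of the solution. Sun and Tzvetkov \cite{ST1} obtained $\alpha>\frac65$ by separating the linear evolution from a smoother remainder, as in Bourgain \cite{B96}. In \cite{ST2} they obtained $\alpha>\alpha_0=\frac{31-\sqrt{233}}{14}$, building on Bringmann \cite{Br} and on the random averaging operators of Deng, Nahmod and Yue \cite{DNY1}. Liang and Wang \cite{LW} then constructed strong solutions for all $\alpha>1$. They combined random averaging operators with the random tensor estimates of \cite{DNY2} and with refined counting bounds. Our purpose is to show that the convergence of smooth solutions can be proved, in the whole range, without describing the solution at all.

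\subsection{Setup and the main result}
We equip $\T=\R/2\pi\Z$ with the Lebesgue measure of total mass one, and set $\e_k(x)=e^{ikx}$. Let $(g_k)_{k\in\Z}$ be independent standard complex Gaussians, that is, with density $\pi^{-1}e^{-|z|^2}$, on a probability space $(\Omega,\mathcal F,\mathbb P)$. The random initial datum is
\begin{equation}\label{data}
\phi=\sum_{k\in\Z}c_kg_k\e_k,\qquad c_k=(1+|k|^\alpha)^{-\frac12}.
\end{equation}
Its law on $L^2(\T)$ is denoted by $\mu$, and the Gibbs measure is
\[
d\rho(w)=e^{-\frac12\int_\T|w|^4dx}\,d\mu(w).
\]
Since $\phi\in L^4(\T)$ almost surely, $\rho$ and $\mu$ have the same null sets.

Let $\Pi_n$ be the orthogonal projection onto $E_n=\operatorname{span}\{\e_k:|k|\le n\}$. We consider the smooth solutions $u_n$ and the Galerkin approximations $v_n$, defined by
\begin{align}
i\partial_tu_n+|D_x|^\alpha u_n+|u_n|^2u_n&=0,& u_n(0)&=\Pi_n\phi,\label{un}\\
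i\partial_tv_n+|D_x|^\alpha v_n+\Pi_n(|v_n|^2v_n)&=0,& v_n(0)&=\Pi_n\phi.\label{vn}
\end{align}
Both are global and smooth. Indeed, \eqref{vn} is an ODE in $E_n$ which conserves the mass, and for \eqref{un} the conservation laws control the norm of the algebra $H^{\alpha/2}(\T)$; see also \cite{Th}. We write
\[
\|u\|_T=\sup_{|t|\le T}\|u(t)\|_{L^\infty(\T)}.
\]
A \emph{bounded solution} of \eqref{FNLS} on $[-T,T]$ is a function $u\in C([-T,T];L^2(\T))$ with $\|u\|_T<\infty$ which satisfies the Duhamel formula. A solution on $\R$ is \emph{locally bounded} if it is a bounded solution on every $[-T,T]$.

\begin{theorem}\label{thm:main}
Let $\alpha>1$ and $\sigma_0<\frac{\alpha-1}2$. Almost surely, \eqref{FNLS} has a unique locally bounded solution $u$ with $u(0)=\phi$, and for every $T>0$,
\[
\lim_{n\to\infty}\Big(\sup_{|t|\le T}\|u_n(t)-u(t)\|_{H^{\sigma_0}}+\|u_n-u\|_T\Big)=0.
\]
In particular, $u_n\to u$ almost surely in $C(\R;H^{\sigma_0}(\T))$. The same holds with $v_n$ in place of $u_n$.
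\end{theorem}

For $\alpha>\alpha_0$, the convergence of $(u_n)$ in $C(\R;H^{\sigma_0}(\T))$ is the main result of \cite{ST2} (Theorem~2 there). The convergence of $(v_n)$ in that space was proved for all $\alpha>1$ in \cite{ST1}. The next statement comes out of the same proof.

\begin{theorem}\label{thm:flow}
Let $\alpha>1$, and let $\Sigma$ be the set of $w\in L^2(\T)$ for which \eqref{FNLS} has a locally bounded solution with initial value $w$. Then $\Sigma$ is a Borel set with $\mu(\Sigma)=1$. The solution maps $\Phi_t:\Sigma\to\Sigma$ are Borel, form a one-parameter group, and preserve $\rho$.
\end{theorem}

Poincar\'e's recurrence theorem therefore applies, and the two theorems give a positive answer to \cite[Question~1.1]{ST2}. The range $\alpha>1$ is due to Liang and Wang \cite{LW}, who state the convergence for dyadic Galerkin approximations. Our contribution is the proof. It does not yield the decomposition of the solution in \cite[Theorem~3]{ST2}, which is the tool used there to obtain the convergence.

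\subsection{Difficulties and the strategy}
We first cut off the nonlinearity where $|u|>R$. The resulting flow $\Phi^R_t$ is globally Lipschitz on $L^2(\T)$, so the convergence $\Phi^R_t\Pi_n\phi\to\Phi^R_t\phi$ in $L^2$ is immediate. To remove the cut-off we need two facts:
\begin{itemize}
\item[(a)] for fixed $R$, the convergence also holds in $L^\infty_{t,x}$;
\item[(b)] the limit $\Phi^R_t\phi$ is bounded in $L^\infty_{t,x}$, in probability, uniformly in $R$.
\end{itemize}
Fact (b) follows from the invariance of a Gibbs measure. The difficulty is (a). Invariance does not apply to $\Phi^R_t\Pi_n\phi$, because the law of $\Pi_n\phi$ is singular with respect to $\mu$.

We prove (a) using translations, $\tau_hw=w(\cdot+h)$. Since they commute with the flow, the value at a point of the dyadic block of $\Phi^R_tw$ at frequency $N$ can be written as
\[
G(\tau_{1/N}w)-G(w),
\]
where $G$ is a scalar function on $L^2(\T)$ with Lipschitz constant $O(N^{1/2})$. It is therefore enough to show that, for a $1$-Lipschitz function $G$, the increment $G(\tau_h\phi)-G(\phi)$ has size $h^{\frac12+\gamma}$ for some $\gamma>0$. The obvious bound $\|\tau_h\phi-\phi\|_{L^2}$ is good enough only if $\alpha>2$. We do better by joining $\phi$ to $\tau_h\phi$ along a Gaussian path whose velocity, at high frequencies, is independent of its position. Along such a path the $k$-th Gaussian can be rotated by the angle $kh$ at a speed of order at most $\sqrt{|k|h}$. By independence, the high frequencies then contribute only the \emph{supremum} of the numbers $c_k\sqrt{|k|h}$, rather than their $\ell^2$ norm. Since $c_k|k|^{1/2}\to0$ exactly when $\alpha>1$, this gives the required gain.

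\subsection{Origin of the ingredients}
Differentiating a Lipschitz function along a Gaussian path with independent velocity is the Maurey--Pisier proof of Gaussian concentration \cite{Pi}. There the two endpoints are independent, whereas ours are translates of each other. The path we use is a geodesic for the classical sub-Riemannian structure of the Hopf fibration, see \cite{Mo}, but no geometry is needed to check its properties.

Invariant measures for NLS with a Lipschitz nonlinearity were studied by Zhidkov, see \cite{Zh}. Our proof of invariance is the usual finite-dimensional approximation, as in \cite{B94,Zh}. Deducing space-time bounds from invariance, as in (b), is also standard; see Bourgain and Bulut \cite{BB}, and \cite{BTT,ST1}. The $L^2$ Lipschitz bound plays a role similar to the unitarity of the random averaging operators in \cite{DNY3,LW}, an idea which goes back to Bourgain \cite{B97}. For parabolic equations, concentration inequalities have replaced diagrammatic estimates in \cite{LOTT,CM}. We are not aware of an earlier occurrence of Lemma~\ref{lem:key} or Corollary~\ref{cor:key} below.

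\medskip
\noindent{\bf Organization of the article.}
Section~\ref{sec:prelim} introduces the cut-off flow. In Section~\ref{sec:steps} we state (a) and (b) precisely and deduce both theorems from them. We prove (a) in Section~\ref{sec:Linfty} and (b) in Section~\ref{sec:Gibbs}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{General notations}
The letters $R,T$ denote positive integers, and $N,K\in\{1,2,4,\dots\}$ are dyadic. We set $\Pi_\infty=\mathrm{Id}$, $\Pi_n^\perp=\mathrm{Id}-\Pi_n$, $\mathbf P_1=\Pi_1$, and $\PN=\Pi_N-\Pi_{N/2}$ for $N\ge2$. The linear group is $S(t)=e^{it|D_x|^\alpha}$. We fix once and for all
\begin{equation}\label{param}
\gamma=\frac{\alpha-1}{2(\alpha+1)}\in\Big(0,\frac12\Big),\qquad p=\frac{2(\alpha+2)}{\gamma^2}.
\end{equation}
Implicit constants may depend on $\alpha$. Any other dependence is indicated.

We use two textbook inequalities (see \cite[Appendix~A]{Tao}; the periodic versions are proved in the same way). These are Bernstein's inequality and the product estimate:
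\begin{align}
\|w\|_{L^\infty}&\lesssim_q N^{\frac1q}\|w\|_{L^q},&& w\in E_N,\quad 2\le q<\infty,\label{Bernstein}\\
\big\||w|^2w\big\|_{H^\sigma}&\lesssim_\sigma\|w\|_{L^\infty}^2\|w\|_{H^\sigma},&& \sigma\ge0.\label{product}
\end{align}

\subsection{Probability tool-box}
For each $x$, the variables $\phi(x)$ and $\PN\phi(x)$ are centered complex Gaussians. Their variances are $\sum_kc_k^2<\infty$ and $O(N^{1-\alpha})$ respectively. Hence
\begin{equation}\label{moments}
\E\|\phi\|_{L^q}^q<\infty\quad(2\le q<\infty),\qquad
\|\PN\phi(x)\|_{L^p(\Omega)}\lesssim N^{-\frac{\alpha-1}2}\le N^{-\gamma}.
\end{equation}
Moreover $\E\|\phi\|_{H^\sigma}^2<\infty$ for $\sigma<\frac{\alpha-1}2$. We also recall that a unitary $2\times2$ matrix maps a pair of independent standard complex Gaussians to another such pair.

\subsection{The cut-off flow}
Fix $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,1]$, and let
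\[
f_R(z)=\chi\big(|z|^2/R^2\big)|z|^2z,\qquad z\in\C.
\]
This function is bounded and Lipschitz. It satisfies $|f_R(z)|\le|z|^3$, and $f_R(z)=|z|^2z$ for $|z|\le R$. For $m\in\N\cup\{\infty\}$, consider
\begin{equation}\label{cutoff}
i\partial_tu+|D_x|^\alpha u+\Pi_mf_R(u)=0,
\end{equation}
understood in the Duhamel form
\[
u(t)=S(t)u(0)+i\int_0^tS(t-s)\Pi_mf_R(u(s))\,ds.
\]
The map $u\mapsto\Pi_mf_R(u)$ is Lipschitz on $L^2$, uniformly in $m$, and $S(t)$ is unitary. By Picard iteration, the Cauchy problem for \eqref{cutoff} has a unique solution in $C(I;L^2)$ on every interval $I\ni0$. We denote the flow by $\Phi^{R,m}_t$, and write $\Phi^R_t=\Phi^{R,\infty}_t$. The trajectory $t\mapsto\Phi^{R,m}_tw$ is denoted by $\Phi^{R,m}w$. By uniqueness, $\Phi^{R,m}_t$ fixes $0$, preserves $E_m$ for finite $m$, and commutes with every translation $\tau_h$.

\begin{lemma}\label{lem:L2}
Let $|t|\le T$, $w,w'\in L^2$, $n\in\N$ and $m\in\N\cup\{\infty\}$. Then
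\begin{align}
\|\Phi^{R,m}_tw-\Phi^{R,m}_tw'\|_{L^2}&\lesssim_{R,T}\|w-w'\|_{L^2},\label{Lip}\\
\|\Phi^{R,m}_t\Pi_nw-\Phi^R_tw\|_{L^2}&\lesssim_{R,T}\sup_{|s|\le T}\|\Pi_n^\perp\Phi^R_sw\|_{L^2}\qquad\text{if }n\le m.\label{approx}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from the Duhamel formula and Gronwall's lemma. For the second, let $U=\Phi^{R,m}\Pi_nw$ and $u=\Phi^Rw$. Then
\[
U(t)-u(t)=S(t)(\Pi_n-\Pi_m)w-\Pi_m^\perp u(t)+i\int_0^tS(t-s)\Pi_m\big(f_R(U(s))-f_R(u(s))\big)ds.
\]
Each of the first two terms has $L^2$ norm at most $\sup_{|s|\le T}\|\Pi_n^\perp u(s)\|_{L^2}$, and Gronwall's lemma applies again.
\end{proof}

The link with the original equation is the following immediate observation.

\begin{lemma}\label{lem:link}
Let $u\in C([-T,T];L^2)$ satisfy $\|u\|_T\le R$. Then $u$ solves \eqref{FNLS} on $[-T,T]$ if and only if $u(t)=\Phi^R_tu(0)$ for $|t|\le T$. In particular, a bounded solution is determined by its initial value.
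\end{lemma}

Finally, the $L^\infty$ norm is lower semicontinuous on $L^2$. So $w\mapsto\|\Phi^{R,m}w\|_T\in[0,\infty]$ is lower semicontinuous, and hence Borel.

\section{Key steps}\label{sec:steps}

\subsection{The key estimates}
The first proposition is fact (a).

\begin{proposition}\label{prop:conv}
For all $R$ and $T$, almost surely,
\[
\lim_{n\to\infty}\Big(\|\Phi^R\Pi_n\phi-\Phi^R\phi\|_T+\|\Phi^{R,n}\Pi_n\phi-\Phi^R\phi\|_T\Big)=0.
\]
\end{proposition}

To state fact (b), we introduce the potential energy and the Gibbs measure of the cut-off equation:
\[
V_R(w)=\int_\T\int_0^{|w(x)|^2}\chi(r/R^2)\,r\,dr\,dx,\qquad d\rho_R=e^{-V_R}d\mu.
\]
The inner integral is a Lipschitz function of $w(x)$, so $V_R$ is continuous on $L^2$. We have $0\le V_R(w)\le\frac12\int|w|^4$, and $V_R(w)\to\frac12\int|w|^4$ as $R\to\infty$. In particular,
\begin{equation}\label{sandwich}
\rho\le\rho_R\le\mu.
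\end{equation}

\begin{proposition}\label{prop:Gibbs}
The measure $\rho_R$ is invariant under $\Phi^R_t$. Moreover, for every $T$,
\[
\sup_R\int\|\Phi^Rw\|_T^p\,d\rho(w)<\infty.
\]
\end{proposition}

\subsection{Proof of the main theorem}
We assume the two propositions for now.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Lemma~\ref{lem:link},
\[
\Sigma=\bigcap_{T}\bigcup_{R}\big\{w\in L^2:\|\Phi^Rw\|_T<R\big\},
\]
which is a Borel set. By Proposition~\ref{prop:Gibbs} and Chebyshev's inequality,
\[
\rho\big(\{w:\|\Phi^Rw\|_T\ge R\}\big)\lesssim_TR^{-p}.
\]
Letting $R\to\infty$ for each $T$, we get $\rho(\Sigma^c)=0$, and so $\mu(\Sigma)=1$.

A time translate of a locally bounded solution is a locally bounded solution. By uniqueness, the maps $\Phi_t$ therefore send $\Sigma$ to itself and form a group. For $w\in\Sigma$ and $t\in\R$, Lemma~\ref{lem:link} gives $\Phi_tw=\Phi^R_tw$ for all large $R$, so $\Phi_t$ is Borel. If $\Theta$ is bounded and continuous on $L^2$, Proposition~\ref{prop:Gibbs} gives
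\[
\int\Theta(\Phi^R_tw)e^{-V_R(w)}d\mu(w)=\int\Theta(w)e^{-V_R(w)}d\mu(w).
\]
As $R\to\infty$, dominated convergence yields $\int\Theta\circ\Phi_t\,d\rho=\int\Theta\,d\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma$ with $\max(\sigma_0,0)<\sigma<\frac{\alpha-1}2$. We work on the event of probability one where $\phi\in\Sigma\cap H^\sigma$ and the conclusion of Proposition~\ref{prop:conv} holds for all integers $R,T$. Let $u(t)=\Phi_t\phi$. Fix $T$, and then an integer $R>\|u\|_T$. By Lemma~\ref{lem:link}, $u=\Phi^R\phi$ on $[-T,T]$.

By Proposition~\ref{prop:conv}, $\|\Phi^R\Pi_n\phi\|_T<R$ for all large $n$. For such $n$, the function $\Phi^R\Pi_n\phi$ is a bounded solution of \eqref{un} on $[-T,T]$, so it equals $u_n$ there. Thus $\|u_n-u\|_T\to0$.

Since $u_n$ is smooth and $\|u_n\|_T<R$, the Duhamel formula, \eqref{product} and Gronwall's lemma give
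\[
\sup_{|t|\le T}\|u_n(t)\|_{H^\sigma}\le e^{C_\sigma R^2T}\|\phi\|_{H^\sigma}
\]
for large $n$. Interpolating with the convergence in $C([-T,T];L^2)$, we see that $(u_n)$ is a Cauchy sequence in $C([-T,T];H^{\sigma_0})$. Its limit is $u$.

In the same way, for large $n$ the function $\Phi^{R,n}\Pi_n\phi$ stays below $R$ and solves the ODE \eqref{vn} on $[-T,T]$. It therefore equals $v_n$, and the rest of the argument is unchanged.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} property of the cut-off flow}\label{sec:Linfty}

In this section we prove Proposition~\ref{prop:conv}.

\subsection{Translating the Gaussian data}
The following lemma is the main point of the article.

\begin{lemma}\label{lem:key}
Let $G:L^2(\T)\to\C$ be $1$-Lipschitz. Then, for all $n\in\N\cup\{\infty\}$ and $0<h\le1$,
\[
\big\|G(\tau_h\Pi_n\phi)-G(\Pi_n\phi)\big\|_{L^p(\Omega)}\lesssim h^{\frac12+\gamma}.
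\]
\end{lemma}

\begin{proof}
We may assume that $G$ is real-valued and, by Fatou's lemma, that $n<\infty$. After mollifying $G$ on the finite-dimensional space $E_n$, we may also assume that $G$ is smooth on $E_n$ with $\|\nabla G\|_{L^2}\le1$. Here the gradient refers to the real inner product $\langle w,w'\rangle=\re\int w\overline{w'}$. Set $L=h^{-\frac1{\alpha+1}}$.

\smallskip
\noindent$\bullet$ {\bf Step 1: The path.}
Enlarging $\Omega$ if necessary, let $(g_k')$ be an independent copy of $(g_k)$, and let $0\le s\le1$. For $|k|\le L$ we simply rotate:
\[
X_k(s)=e^{ikhs}g_k.
\]
For $|k|>L$, let $a_k\in[0,1)$ be the fractional part of $\frac{kh}{2\pi}$, and define
\[
\begin{pmatrix}X_k(s)\\ Y_k(s)\end{pmatrix}
=\begin{pmatrix}\sqrt{1-a_k}&\sqrt{a_k}\\ \sqrt{a_k}&-\sqrt{1-a_k}\end{pmatrix}
\begin{pmatrix}e^{2\pi ia_ks}\,g_k\\ e^{2\pi i(a_k-1)s}\,g_k'\end{pmatrix}.
\]
This transformation is unitary. Hence, for each fixed $s$, the variables $X_k(s)$, $k\in\Z$, and $Y_k(s)$, $|k|>L$, are independent standard complex Gaussians. For every $k$ we have $X_k(1)=e^{ikh}X_k(0)$. For $|k|>L$, differentiation gives
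\begin{equation}\label{velocity}
\dot X_k(s)=ib_kY_k(s),\qquad b_k=2\pi\sqrt{a_k(1-a_k)}.
\end{equation}
Since $a_k(1-a_k)\le\operatorname{dist}(\frac{kh}{2\pi},\Z)\le\frac{|k|h}{2\pi}$, we have
\begin{equation}\label{speed}
c_k^2b_k^2\le2\pi h|k|^{1-\alpha}\le2\pi hL^{1-\alpha},\qquad|k|>L.
\end{equation}
Now let
\[
\psi_s=\sum_{|k|\le n}c_kX_k(s)\e_k.
\]
Each $\psi_s$ has the law of $\Pi_n\phi$, and $\psi_1=\tau_h\psi_0$. So it suffices to estimate
\begin{equation}\label{FTC}
G(\psi_1)-G(\psi_0)=\int_0^1\Big(\big\langle\nabla G(\psi_s),\Pi_L\dot\psi_s\big\rangle+\big\langle\nabla G(\psi_s),\Pi_L^\perp\dot\psi_s\big\rangle\Big)ds.
\end{equation}

\smallskip
\noindent$\bullet$ {\bf Step 2: The estimate.}
Fix $s$. Since $\Pi_L\dot\psi_s=h\,\partial_x\Pi_L\psi_s$, the first term in the integrand is at most $hL\|\psi_s\|_{L^2}$ in absolute value. By \eqref{moments}, its $L^p(\Omega)$ norm is $O(hL)$.

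For the second term, let $d_k$ be the Fourier coefficients of $\nabla G(\psi_s)$, so that $\sum|d_k|^2\le1$. By \eqref{velocity},
\[
\big\langle\nabla G(\psi_s),\Pi_L^\perp\dot\psi_s\big\rangle=\re\sum_{L<|k|\le n}i\,\overline{d_k}\,c_kb_kY_k(s).
\]
The $d_k$ are functions of $\psi_s$, and the $Y_k(s)$ are independent of $\psi_s$. Conditionally on $\psi_s$, this expression is therefore a centered real Gaussian. By \eqref{speed}, its variance is
\[
\frac12\sum_{L<|k|\le n}|d_k|^2c_k^2b_k^2\le\pi hL^{1-\alpha}.
\]
Its $L^p(\Omega)$ norm is thus $O(h^{\frac12}L^{\frac{1-\alpha}2})$. By Minkowski's inequality in \eqref{FTC},
\[
\|G(\psi_1)-G(\psi_0)\|_{L^p(\Omega)}\lesssim hL+h^{\frac12}L^{\frac{1-\alpha}2}=2h^{\frac12+\gamma}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:key}
Let $F:L^2(\T)\to L^2(\T)$ be $\Lambda$-Lipschitz, with $F(0)=0$ and $F\circ\tau_h=\tau_h\circ F$ for all $h$. Then, for all $n\in\N\cup\{\infty\}$, $x\in\T$ and dyadic $N$,
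\[
\big\|\big(\PN F(\Pi_n\phi)\big)(x)\big\|_{L^p(\Omega)}\lesssim\Lambda N^{-\gamma}.
\]
\end{corollary}

\begin{proof}
For $N=1$ this follows from \eqref{Bernstein}, \eqref{moments} and $\|F(w)\|_{L^2}\le\Lambda\|w\|_{L^2}$. For $N\ge2$, take $h=1/N$ and
\[
G(w)=\sum_{N/2<|k|\le N}\frac{\widehat{F(w)}(k)}{e^{ikh}-1}\,e^{ikx}.
\]
The denominators have modulus at least $2\sin\frac14$. By the Cauchy--Schwarz inequality, $G$ is Lipschitz with constant $O(\Lambda N^{\frac12})$. Since $\widehat{F(\tau_hw)}(k)=e^{ikh}\widehat{F(w)}(k)$, we have
\[
G(\tau_hw)-G(w)=\big(\PN F(w)\big)(x).
\]
Lemma~\ref{lem:key} now gives the bound $\Lambda N^{\frac12}N^{-\frac12-\gamma}$.
\end{proof}

\begin{remark}
Commutation with translations cannot be dropped. The map $w\mapsto\sum|\widehat w(k)|\e_k$ is $1$-Lipschitz on $L^2$, but for $\alpha\le2$ it almost surely sends $\phi$ to an unbounded function. The dimension also matters: the factor $h^{\frac12}$ in Lemma~\ref{lem:key} cancels the loss $N^{\frac12}$ of the one-dimensional Bernstein inequality.
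\end{remark}

\subsection{From pointwise to uniform bounds}
The next lemma is a Sobolev-type argument. It will also be used in Section~\ref{sec:Gibbs}, where it is important that its constant does not depend on $R$.

\begin{lemma}\label{lem:sup}
Let $\nu\in\{\mu,\rho\}$ and $m,n\in\N\cup\{\infty\}$. Regard $u=\Phi^{R,m}\Pi_nw$ as a function of $w\in(L^2,\nu)$. Assume that, for all $|t|\le T$, $x\in\T$ and dyadic $N$,
\begin{equation}\label{hyp}
\|\PN u(t,x)\|_{L^p(\nu)}\le AN^{-\gamma},\qquad
\big\|\,\|f_R(u(t))\|_{L^2}\big\|_{L^p(\nu)}\le A.
\end{equation}
Then, for all dyadic $N$,
\[
\big\|\,\|\PN u\|_T\big\|_{L^p(\nu)}\lesssim_TAN^{-\frac\gamma2}.
\]
\end{lemma}

\begin{proof}
The function $U=\PN u$ is $C^1$ in time, with $\partial_tU=i|D_x|^\alpha U+i\PN\Pi_mf_R(u)$. By \eqref{Bernstein},
\[
|\partial_tU(t,x)|\lesssim N^{\frac12}\big(N^\alpha\|U(t)\|_{L^2}+\|f_R(u(t))\|_{L^2}\big).
\]
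Since $\|U(t)\|_{L^2}\le\|U(t)\|_{L^p}$, Fubini's theorem and \eqref{hyp} give $\|\partial_tU(t,x)\|_{L^p(\nu)}\lesssim AN^{\alpha+\frac12}$. Next, by \eqref{Bernstein} and the fundamental theorem of calculus,
\[
\|U\|_T^p\lesssim N\sup_{|t|\le T}\int_\T|U(t,x)|^pdx
\le N\int_\T|U(0,x)|^pdx+pN\int_{-T}^T\int_\T|U|^{p-1}|\partial_tU|\,dx\,dt.
\]
We integrate with respect to $\nu$ and use H\"older's inequality:
\[
\int\|U\|_T^p\,d\nu\lesssim_TA^pN^{\alpha+\frac32-(p-1)\gamma}\le A^pN^{-\frac{p\gamma}2}.
\]
The last step holds because $\alpha+\frac32+\gamma\le\alpha+2\le\frac{p\gamma}2$ by \eqref{param}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}
In this subsection, constants may depend on $R$ and $T$. By \eqref{Lip}, Corollary~\ref{cor:key} applies to $F=\Phi^{R,m}_t$, uniformly in $m$ and in $|t|\le T$. Since $f_R$ is bounded, \eqref{hyp} holds with $\nu=\mu$ and $A\lesssim1$. By Lemma~\ref{lem:sup},
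\begin{equation}\label{blocks}
\big\|\,\|\PN\Phi^{R,m}\Pi_n\phi\|_T\big\|_{L^p(\Omega)}\lesssim N^{-\frac\gamma2},
\qquad\text{uniformly in }m,n\in\N\cup\{\infty\}.
\end{equation}
Let $u=\Phi^R\phi$. For $n\ge1$, let $U_n$ denote either $\Phi^R\Pi_n\phi$ or $\Phi^{R,n}\Pi_n\phi$. By \eqref{approx},
\[
\sup_{|t|\le T}\|U_n(t)-u(t)\|_{L^2}\lesssim\sum_{N>n}\|\PN u\|_T.
\]
We split $U_n-u$ at a dyadic frequency $K$, and apply \eqref{Bernstein} to the low frequencies:
\[
\|U_n-u\|_T\lesssim K^{\frac12}\sum_{N>n}\|\PN u\|_T+\sum_{N>K}\big(\|\PN U_n\|_T+\|\PN u\|_T\big).
\]
With $K\sim n^{\gamma/2}$, the bound \eqref{blocks} gives
\[
\big\|\,\|U_n-u\|_T\big\|_{L^p(\Omega)}\lesssim K^{\frac12}n^{-\frac\gamma2}+K^{-\frac\gamma2}\lesssim n^{-\frac{\gamma^2}4}.
\]
Since $\frac{p\gamma^2}4=\frac{\alpha+2}2>1$, we obtain $\E\sum_n\|U_n-u\|_T^p<\infty$. Hence $\|U_n-u\|_T\to0$ almost surely. \qed

\section{Bounds uniform in the cut-off}\label{sec:Gibbs}

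It remains to prove Proposition~\ref{prop:Gibbs}.

\subsection{Invariance of the cut-off Gibbs measure}
Let $m<\infty$. In the coordinates $w=\sum_{|k|\le m}w_k\e_k$ on $E_m$, equation \eqref{cutoff} is the smooth Hamiltonian system
\[
\dot w_k=i\,\frac{\partial H}{\partial\overline{w_k}},\qquad H(w)=\sum_{|k|\le m}|k|^\alpha|w_k|^2+V_R(w).
\]
Its flow preserves $H$ and, by Liouville's theorem, the Lebesgue measure. It also preserves $\sum|w_k|^2$, because $\overline zf_R(z)$ is real. The law of $\Pi_m\phi$ has density proportional to $\exp(-\sum(1+|k|^\alpha)|w_k|^2)$. Therefore, for every bounded continuous function $\Theta$ on $L^2$,
\[
\E\Big[\Theta\big(\Phi^{R,m}_t\Pi_m\phi\big)\,e^{-V_R(\Pi_m\phi)}\Big]=\E\Big[\Theta(\Pi_m\phi)\,e^{-V_R(\Pi_m\phi)}\Big].
\]
For $w\in L^2$, the set $\{\Phi^R_sw:|s|\le T\}$ is compact in $L^2$. So \eqref{approx} with $n=m$ shows that $\Phi^{R,m}_t\Pi_mw\to\Phi^R_tw$ in $L^2$ as $m\to\infty$. Since $V_R$ is continuous and nonnegative, dominated convergence gives $\int\Theta\circ\Phi^R_t\,d\rho_R=\int\Theta\,d\rho_R$. Thus $\rho_R$ is invariant under $\Phi^R_t$.

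\subsection{The uniform bound}
By invariance and \eqref{sandwich}, every Borel function $\Theta\ge0$ on $L^2$ satisfies
\[
\int\Theta\circ\Phi^R_t\,d\rho\le\int\Theta\circ\Phi^R_t\,d\rho_R=\int\Theta\,d\rho_R\le\E\,\Theta(\phi).
\]
We apply this to $\Theta(w)=|\PN w(x)|^p$ and to $\Theta(w)=\|f_R(w)\|_{L^2}^p\le\|w\|_{L^6}^{3p}$. In view of \eqref{moments}, the hypothesis \eqref{hyp} holds for $\nu=\rho$ and $m=n=\infty$, with a constant $A$ independent of $R$. Lemma~\ref{lem:sup} then gives
\[
\Big(\int\|\Phi^Rw\|_T^p\,d\rho(w)\Big)^{\frac1p}\le\sum_N\Big(\int\|\PN\Phi^Rw\|_T^p\,d\rho(w)\Big)^{\frac1p}\lesssim_T\sum_NN^{-\frac\gamma2}<\infty,
\]
uniformly in $R$. This proves Proposition~\ref{prop:Gibbs}, and with it Theorems~\ref{thm:main} and~\ref{thm:flow}. \qed

\begin{thebibliography}{99}

\bibitem{B94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

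\bibitem{B96} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{B97} J.~Bourgain, \emph{Invariant measures for the Gross--Piatevskii equation}, J. Math. Pures Appl. 76 (1997), 649--702.

\bibitem{BB} J.~Bourgain, A.~Bulut, \emph{Almost sure global well posedness for the radial nonlinear Schr\"odinger equation on the unit ball I: the 2D case}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 1267--1288.

\bibitem{Br} B.~Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, Int. Math. Res. Not. (2021), 8657--8697.

\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 527--597.

\bibitem{CM} I.~Chevyrev, H.~Mirsajjadi, \emph{Subcritical non-linear heat equations via spectral gap}, arXiv:2608.28317.

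\bibitem{CHKL} Y.~Cho, G.~Hwang, S.~Kwon, S.~Lee, \emph{Well-posedness and ill-posedness for the cubic fractional Schr\"odinger equations}, Discrete Contin. Dyn. Syst. 35 (2015), 2863--2880.

\bibitem{Dem} S.~Demirbas, \emph{Almost sure global well-posedness for the fractional cubic Schr\"odinger equation on the torus}, Canad. Math. Bull. 58 (2015), 471--485.

\bibitem{DNY1} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, Ann. of Math. 200 (2024), 399--486.

\bibitem{DNY2} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022), 539--686.

\bibitem{DNY3} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measure and global strong solutions for the Hartree NLS equation in dimension three}, J. Math. Phys. 62 (2021), 031514.

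\bibitem{LW} R.~Liang, Y.~Wang, \emph{Gibbs dynamics for fractional nonlinear Schr\"odinger equations with weak dispersion}, Comm. Math. Phys. 405 (2024); arXiv:2306.07645.

\bibitem{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr, P.~Tsatsoulis, \emph{A diagram-free approach to the stochastic estimates in regularity structures}, Invent. Math. 237 (2024), 1469--1565.

\bibitem{Mo} R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr. 91, Amer. Math. Soc., 2002.

\bibitem{Pi} G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in: Probability and analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{ST1} C.~Sun, N.~Tzvetkov, \emph{Gibbs measure dynamics for the fractional NLS}, SIAM J. Math. Anal. 52 (2020), 4638--4704; arXiv:1912.07303.

\bibitem{ST2} C.~Sun, N.~Tzvetkov, \emph{Refined probabilistic global well-posedness for the weakly dispersive NLS}, Nonlinear Anal. 213 (2021), 112530; arXiv:2010.13065.

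\bibitem{Tao} T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{Th} J.~Thirouin, \emph{On the growth of Sobolev norms of solutions of the fractional defocusing NLS equation on the circle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 509--531.

\bibitem{Zh} P.~E.~Zhidkov, \emph{Korteweg--de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Math. 1756, Springer, 2001.

\end{thebibliography}

\end{document}
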